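\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\DD}{\mathrm{DD}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\dist}{\mathrm{dist}}
\renewcommand{\epsilon}{\varepsilon}

\title{Universality of the basic gerbes over \\ compact simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

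\begin{document}

\maketitle

\begin{abstract}
Every bundle gerbe with connection and curving over a closed manifold of dimension at most $16$ is shown to be the pull-back of the basic gerbe over $E_8$ under an embedding. In dimension $18$ or more, no simply connected compact simple Lie group has this property. For a classical group of sufficiently large rank, the Dixmier-Douady class is the only obstruction to inducing a gerbe over a closed $n$-manifold. We find the rank required up to an additive constant. For $SU(N)$ the threshold is $N = n/\sqrt{2} + O(1)$.
\end{abstract}

\tableofcontents


\section{Introduction}
\label{sec:introduction}

A theorem of Narasimhan and Ramanan \cite{N-R} says that every Hermitian line bundle with connection over a closed manifold is induced from the hyperplane bundle over a complex projective space. In the same spirit, Tischler \cite{Ti} and Gromov \cite{Gr} embedded every closed integral symplectic manifold in a projective space. One degree higher, line bundles are replaced by \textit{gerbes with connection and curving} \cite{Bry,Mu}, whose curvatures are closed integral 3-forms. The standard example is the \textit{basic gerbe} $\G$ over a simply connected compact simple Lie group $G$ \cite{Ga-R,Me}. Its curvature is the Cartan 3-form $\eta$, and its holonomy is the Wess-Zumino term. The Dixmier-Douady class of $\G$ is a generator $x_G$ of $H^3(G, \Z)$.

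\medskip

Gromov developed a general theory of maps inducing exterior forms in \cite[Section 3.4.1]{Gr}. By means of this theory, L\^e extended the theorem of Tischler to higher degrees.

\begin{ithm}[\cite{Le}] \label{ithm:Le}
For each $n$ and each $k \ge 3$, there is a manifold with a closed integral $k$-form from which every closed integral $k$-form on a closed $n$-manifold is induced by an immersion.
\end{ithm}

The target in this theorem is constructed for the purpose, and the statement concerns curvatures rather than holonomies. It does not tell whether a naturally given gerbe can play the role of the hyperplane bundle. Topology suggests a candidate: $E_8$ has the homotopy groups of $K(\Z, 3)$ below degree $15$ \cite{B-S}. This fact underlies the $E_8$ models of the fields of string theory and M-theory \cite{B-V,D-F-M}. However, it only implies that a gerbe in low dimensions has the form $f^*\G$ \textit{after its curving is shifted by a 2-form}. To remove the 2-form, one has to solve a nonlinear partial differential equation for $f$. As far as we know, the following problem has remained open.

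\begin{quote}
Which gerbes with connection and curving over a closed manifold $M$ are of the form $f^*\G$ for a smooth map $f : M \to G$?
\end{quote}

\medskip

We now state our results. Throughout the paper, $G$ is a simply connected compact simple Lie group, and $M$ is a closed manifold of dimension $n \ge 2$. A ``gerbe'' means a bundle gerbe with connection and curving, considered up to stable isomorphism.

\begin{ithm} \label{ithm:E8}
(a) If $n \le 16$, then every gerbe over $M$ is the pull-back of the basic gerbe under a smooth embedding $M \to E_8$.

(b) If $n \ge 18$, then some closed $n$-manifold carries a gerbe which is not induced from the basic gerbe over any $G$. For the groups $G$ other than $E_8$, the same holds for $n \ge 14$.
\end{ithm}

In particular, every closed 3-form with integral periods on a closed manifold of dimension at most $16$ is the restriction of the Cartan 3-form of $E_8$. This applies, for instance, to the closed $G_2$-structures with integral periods. We do not decide the case $n = 17$.

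\medskip

The examples in (b) are topological, so in higher dimensions one asks whether topology gives the only obstruction. Let us say that $G$ is \textit{$n$-flexible} if the following holds for every closed $n$-manifold $M$ and every smooth map $f_0 : M \to G$: each gerbe with Dixmier-Douady class $f_0^*x_G$ is equal to $f^*\G$ for some smooth map $f$ homotopic to $f_0$.

\begin{ithm} \label{ithm:classical}
The following groups are $n$-flexible:
\begin{gather*}
Spin(N) \quad (N \ge n + 4), \qquad Sp(N) \quad (N \ge n/2 + 3), \\
SU(N) \quad \bigl(N \ge \sqrt{n(n+1)/2} + 3\bigr).
\end{gather*}
The map $f$ can be taken to be an embedding, arbitrarily $C^0$-close to $f_0$.
\end{ithm}

A count of jets shows that these bounds are nearly the best possible.

\begin{ithm} \label{ithm:lower}
If $\dim G < \binom{n-1}{2}$, then $M$ carries an exact 3-form which is not equal to $f^*\eta$ for any smooth map $f : M \to G$. Hence $G$ is not $n$-flexible.
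\end{ithm}

The hypothesis of Theorem \ref{ithm:lower} reads $N < n - 1$ for $Spin(N)$, $N < n/2 - 1$ for $Sp(N)$, and $N^2 \le \binom{n-1}{2}$ for $SU(N)$. Thus, for every $n$, at most five groups in each series are left undecided.

\medskip

Both existence theorems come from a criterion in linear algebra. Let $\g$ be the Lie algebra of $G$. A linear map $\varphi : \R^n \to \g$ is \textit{regular} if the brackets $[\varphi(e_i), \varphi(e_j)]$, $i < j$, are linearly independent. A subspace $V \subset \g$ is \textit{$n$-admissible} if it is orthogonal to $[V, V]$, and the non-regular maps have codimension at least $n + 1$ in $\Hom(\R^n, V)$.

\begin{ithm} \label{ithm:criterion}
If $\g$ contains an $n$-admissible subspace, then $G$ is $n$-flexible, and $f$ can be taken to be an immersion arbitrarily $C^0$-close to $f_0$. If also $\dim G > \binom{n}{2} + 2n$, then $f$ can be taken to be an embedding.
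\end{ithm}

The idea of the proof is as follows. We multiply $f_0$ by a small but rapid oscillation in the directions of $V$. Since $\eta$ vanishes on $V$, the oscillation contributes nothing to the gerbe at leading order. On the other hand, it makes the linearized equation strongly surjective. Measured at the scale of the oscillation, the 2-form to be removed is then small, and a contraction argument removes it exactly.

Three ingredients are borrowed. Regularity is the condition that Gromov uses for inducing closed forms \cite{Gr}, modeled on Nash's free maps \cite{Na}. Uniform regularity at a small scale is achieved by the coloring argument of Donaldson \cite{Do}. The loss of derivatives is avoided by inverting $1 + \Delta$, as in G\"unther's proof of Nash's theorem \cite{Gu}.

\bigskip

The plan of the paper is the following. Section \ref{sec:review} collects the facts about gerbes that we need, and turns the problem into an equation for a $\g$-valued function. In Section \ref{sec:admissible}, we study admissible subspaces and construct the oscillation. Theorem \ref{ithm:criterion} is proved in Section \ref{sec:construction}. Section \ref{sec:obstruction} contains the negative results, Theorem \ref{ithm:lower} and Theorem \ref{ithm:E8} (b). In Section \ref{sec:example}, we find admissible subspaces for the classical groups and for $E_8$, and deduce Theorem \ref{ithm:classical} and Theorem \ref{ithm:E8} (a).


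\section{Review of bundle gerbes}
\label{sec:review}

We use gerbes only through their classification, which we recall first.

\subsection{Classification}

For a manifold $X$, let $\widehat{H}(X)$ be the group of gerbes over $X$, written additively. We normalize curvatures to be real forms with integral periods. Let $\Omega^q(X)_\Z$ be the group of closed $q$-forms with integral periods. The group $\widehat{H}(X)$ is isomorphic to a smooth Deligne cohomology group \cite{Mu-S}, and so has the following properties.

\begin{prop}[\cite{Bry,Mu-S}] \label{prop:classification}
There are natural exact sequences
\begin{gather*}
0 \longrightarrow \Omega^2(X)/\Omega^2(X)_\Z
\stackrel{I}{\longrightarrow} \widehat{H}(X)
\stackrel{\DD}{\longrightarrow} H^3(X, \Z) \longrightarrow 0, \\
0 \longrightarrow H^2(X, \R/\Z) \longrightarrow \widehat{H}(X)
\stackrel{\mathrm{curv}}{\longrightarrow} \Omega^3(X)_\Z \longrightarrow 0.
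\end{gather*}
Here $\DD$ is the Dixmier-Douady class, and $I(B)$ is the trivial gerbe with curving $B$, whose curvature is $dB$.
\end{prop}

Let $\theta$ be the left invariant Maurer-Cartan form on $G$. We scale the invariant inner product on $\g$ so that the bi-invariant 3-form $\eta$ determined by
$$
\eta_0(\xi_1, \xi_2, \xi_3) = \langle \xi_1, [\xi_2, \xi_3] \rangle
$$
represents the generator $x_G$. Since $G$ is 2-connected, exactly one gerbe over $G$ has curvature $\eta$. This is the basic gerbe $\G$. We also regard $\eta_0$ as a constant 3-form on the vector space $\g$.

For a vector space $T$ and $\varphi \in \Hom(T, \g)$, we define
$$
L_\varphi : \g \longrightarrow \Lambda^2 T^*, \qquad
L_\varphi(v)(Y, Z) = \eta_0(v, \varphi(Y), \varphi(Z)).
$$
The same notation is used pointwise when $\varphi$ is a $\g$-valued 1-form on $M$.


\subsection{Deformation of a map}

Fix a smooth map $f_0 : M \to G$, and define $F : M \times \g \to G$ by $F(x, \xi) = f_0(x) \exp \xi$. Let $\pi : M \times \g \to M$ be the projection, and put $m_t(x, \xi) = (x, t\xi)$. The homotopy operator $h$ of the family $m_t$, $0 \le t \le 1$, satisfies $dh + hd = 1 - m_0^*$. We set
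$$
\alpha = h(F^*\eta), \qquad \alpha_0 = h(\eta_0).
$$
Thus $\alpha_0$ is the 2-form on $\g$ whose value at $\xi$ is $\frac{1}{3}\eta_0(\xi, \cdot, \cdot)$. The form $\alpha$ vanishes at every point of $M \times \{ 0 \}$. Its restriction to each fiber of $\pi$ is $h(\exp^*\eta) = \alpha_0 + O(|\xi|^2)$.

For a map $u : M \to \g$, the symbol $u^*$ denotes the pull-back under its graph $M \to M \times \g$. By the definition of $h$,
\begin{equation}
u^*\alpha = \int_0^1 L_{\theta_t}(u) \, dt, \qquad
\theta_t = (f_0 \exp tu)^*\theta.
\label{formula:alpha}
\end{equation}

\begin{lem} \label{lem:equation}
Let $\HH$ be a gerbe over $M$ with $\DD(\HH) = f_0^*x_G$, and choose $\beta \in \Omega^2(M)$ such that $f_0^*\G - \HH = I(\beta)$. For every smooth $u : M \to \g$ we have
$$
(f_0 \exp u)^*\G - \HH = I(\beta + u^*\alpha).
$$
In particular, $(f_0 \exp u)^*\G = \HH$ whenever $\beta + u^*\alpha$ is exact.
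\end{lem}

\begin{proof}
As $F$ is homotopic to $f_0 \circ \pi$, we have $F^*\G - \pi^*f_0^*\G = I(A)$ for a 2-form $A$ on $M \times \g$. The left hand side vanishes on $M \times \{ 0 \}$, so $I(m_0^*A) = 0$. Now $A = m_0^*A + d(hA) + h(dA)$ and $dA = F^*\eta - \pi^*f_0^*\eta$. Since $h\pi^* = 0$, we obtain $I(A) = I(\alpha)$. Pulling back under the graph of $u$ gives the formula.
\end{proof}


\section{Admissible subspaces}
\label{sec:admissible}

In this section, we give a test for admissibility, and then use an admissible subspace to construct maps which are uniformly regular at an arbitrarily small scale.

\subsection{Regular maps}

\begin{dfn}
(a) A linear map $\varphi : T \to \g$ is \textit{regular} if the map $\Lambda^2 T \to \g$ given by $Y \wedge Z \mapsto [\varphi(Y), \varphi(Z)]$ is injective. A smooth map $f : M \to G$ is \textit{regular} if $f^*\theta$ is regular at every point.

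(b) For a subspace $V \subset \g$, let $\Sigma \subset \Hom(\R^n, V)$ be the real algebraic set of non-regular maps. We call $V$ \textit{$n$-admissible} if $\eta_0$ vanishes on $V$ and $\Sigma$ has codimension at least $n + 1$.
\end{dfn}

By duality, $\varphi$ is regular if and only if $L_\varphi$ is surjective. A regular map is injective when $\dim T \ge 2$. The set $\Sigma$ is invariant under $GL_n(\R)$, and so defines a subset $\Sigma_x \subset \Hom(T_xM, V)$ for each $x \in M$.

For $r \ge 1$, let $c_r$ be the codimension in $V^{2r}$ of
$$
Z_r = \Bigl\{ (A_1, \ldots, A_r, B_1, \ldots, B_r) \in V^{2r} \ \Big| \ \sum_{j=1}^r [A_j, B_j] = 0 \Bigr\}.
$$

\begin{lem} \label{lem:test}
Suppose that $\eta_0$ vanishes on $V$, and that
\begin{equation}
c_r \ge \binom{n+1}{2} - \binom{n-2r}{2} \qquad (1 \le r \le n/2).
\label{formula:test}
\end{equation}
Then $V$ is $n$-admissible.
\end{lem}

\begin{proof}
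A map $\varphi$ is non-regular exactly when the induced map $\Lambda^2\R^n \to \g$ kills a non-zero bivector. A bivector of rank $2r$ is equal to $\sum_{j \le r} e_j \wedge e_{r+j}$ in a suitable basis. Hence the maps $\varphi$ which kill it form a set of codimension $c_r$. The lines spanned by such bivectors form a semialgebraic set of dimension
$$
2r(n - 2r) + \binom{2r}{2} - 1 = \binom{n}{2} - \binom{n-2r}{2} - 1.
$$
Apply the dimension formula for semialgebraic maps \cite{B-C-R} to the set of pairs consisting of such a line and a map $\varphi$ killing it. The maps $\varphi$ which occur have codimension at least $c_r - \binom{n}{2} + \binom{n-2r}{2} + 1 \ge n + 1$.
\end{proof}


\subsection{Uniformly regular maps}

Let $V$ be $n$-admissible, and let $D \subset \R^n$ be the closed unit ball.

\begin{lem} \label{lem:local}
Given $C, e > 0$, there is $\delta > 0$ with the following property. If the supremum norm and the Lipschitz constant of $P : D \to \Hom(\R^n, V)$ are at most $C$, then there is $A \in \Hom(\R^n, V)$ such that $|A| \le e$ and $\dist(P(y) + A, \Sigma) \ge \delta$ for all $y \in D$.
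\end{lem}

\begin{proof}
For a fixed $P$, the set $\{ s - P(y) \mid s \in \Sigma, \ y \in D \}$ is closed. It has measure zero, since $\Sigma$ is a finite union of submanifolds of codimension greater than $n$, and $P$ is Lipschitz. So we can find $A$ and $\delta$ for this $P$. The same $A$ works, with $\delta/2$, for every map uniformly within $\delta/2$ of $P$. The maps under consideration form a compact set by the Arzel\`a-Ascoli theorem, and hence one $\delta$ serves for all of them.
\end{proof}

We fix a Riemannian metric $g$ on $M$, and put $g_\lambda = \lambda^2 g$. We always take $\lambda$ so large that the injectivity radius of $g_\lambda$ exceeds $10$. In normal coordinates on balls of radius $10$, the metrics $g_\lambda$ converge to the Euclidean one in $C^\infty$ as $\lambda \to \infty$, uniformly in the center. Fix $0 < \mu < 1$. The $C^s$ norms and the H\"older norms $\| \cdot \|_{s, \mu}$ with respect to $g_\lambda$ are defined by taking the supremum over all unit balls, in normal coordinates.

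\begin{prop} \label{prop:oscillation}
There are constants $\delta > 0$ and $C_0, C_1, \ldots$ with the following property. For every sufficiently large $\lambda$, there is a smooth map $w : M \to V$ such that, with respect to $g_\lambda$,
$$
\| w \|_{C^s} \le C_s \quad (s \ge 0), \qquad
\dist(dw_x, \Sigma_x) \ge \delta \quad (x \in M).
$$
\end{prop}

\begin{proof}
Take a maximal set of points $x_i$ whose mutual $g_\lambda$-distances are at least $1$. The closed unit balls $D_i$ about them cover $M$. By comparison of volumes, the number of points $x_j$ within distance $5$ of a given $x_i$ is bounded independently of $\lambda$. We can therefore color the points with $J$ colors, where $J$ is independent of $\lambda$, so that points of the same color are more than $5$ apart.

Let $y_i$ be normal coordinates at $x_i$. Choose a smooth function $\chi$ on $\R^n$ which is equal to $1$ near $D$ and is supported in the ball of radius $2$. Starting from $w_0 = 0$, we define
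$$
w_j = w_{j-1} + \sum_{x_i \ \text{of color} \ j} \chi(y_i) \, A_i y_i,
\qquad A_i \in \Hom(\R^n, V), \quad |A_i| \le e_j,
$$
for $j = 1, \ldots, J$, where $0 < e_j \le 1$. The terms in each sum have disjoint supports. Hence the $C^s$ norms of all the $w_j$ are bounded independently of $\lambda$ and of the choices. Moreover, in any of the charts $y_i$, we have $|dw_j - dw_{j-1}| \le C' e_j$ on $D_i$ for a fixed constant $C'$.

If $x_i$ has color $j$, then $dw_j = dw_{j-1} + A_i$ on $D_i$ in the chart $y_i$. By Lemma \ref{lem:local}, we can choose $A_i$ so that this has distance at least $\delta_j$ from $\Sigma$ throughout $D_i$. The number $\delta_j > 0$ depends on $e_j$, but not on $i$ or $\lambda$.

Put $e_1 = 1$, and choose $e_2, \ldots, e_J$ successively so that $C' e_l \le 2^{-l} \min_{j < l} \delta_j$. Then the steps after the $j$th change the differential by at most $\delta_j/2$. So $w = w_J$ has the required properties.
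\end{proof}


\section{Construction of inducing maps}
\label{sec:construction}

We now solve the equation in Lemma \ref{lem:equation} and prove Theorem \ref{ithm:criterion}. The equation is required to hold only modulo exact forms, and this freedom lets us replace it by an elliptic system.

\subsection{An elliptic system}

Let $\Delta = dd^* + d^*d$ be the Hodge Laplacian of a metric on $M$. Suppose that $R$ is a nonlinear differential operator of first order with smooth coefficients, from 2-forms to 2-forms, such that $\sigma \mapsto dR(\sigma)$ is again of \textit{first} order. Then
\begin{equation}
(1 + \Delta)\sigma + (1 + d^*d) R(\sigma) = 0
\label{formula:system}
\end{equation}
is a quasilinear system of second order. It is elliptic at $\sigma$ if the coefficients of the second derivatives in $d^*dR(\sigma)$ are sufficiently small.

\begin{lem} \label{lem:elliptic}
Let $\sigma$ be a solution of (\ref{formula:system}) of class $C^{2, \mu}$, at which the system is elliptic. Then $\sigma$ is smooth, and $\sigma + R(\sigma)$ is exact.
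\end{lem}

\begin{proof}
The coefficients of the system depend smoothly on the 1-jet of $\sigma$. If $\sigma$ is of class $C^{s, \mu}$, then they are of class $C^{s-1, \mu}$. The regularity theorem for linear elliptic systems \cite[Chapter 6]{Mo} then shows that $\sigma$ is of class $C^{s+1, \mu}$. Hence $\sigma$ is smooth. By (\ref{formula:system}),
$$
(1 + \Delta)(\sigma + R(\sigma)) = dd^*R(\sigma).
$$
Since $1 + \Delta$ is invertible and commutes with $d$, we conclude that $\sigma + R(\sigma) = d (1 + \Delta)^{-1} d^*R(\sigma)$.
\end{proof}

\begin{lem} \label{lem:Schauder}
There is a constant $C$ such that, for all sufficiently large $\lambda$ and all 2-forms $\sigma$ of class $C^{2, \mu}$, we have $\| \sigma \|_{2, \mu} \le C \| (1 + \Delta)\sigma \|_{0, \mu}$ with respect to $g_\lambda$.
\end{lem}

\begin{proof}
In the Weitzenb\"ock formula $\Delta = \nabla^*\nabla + \mathcal{R}$, the curvature term has norm $O(\lambda^{-2})$. So we may assume $|\mathcal{R}| \le 1/2$. At a maximum point of $|\sigma|$ we have $\langle \nabla^*\nabla\sigma, \sigma \rangle \ge 0$, and hence $\sup |\sigma| \le 2 \sup |(1 + \Delta)\sigma|$. We combine this with the interior Schauder estimate on balls of radius $2$, whose constant is independent of $\lambda$ and of the center.
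\end{proof}


\subsection{Rescaling}

Let $f_0$, $\HH$ and $\beta$ be as in Lemma \ref{lem:equation}. For a small $\epsilon > 0$, we put $\lambda = \epsilon^{-2}$ and define a 2-form on $M \times \g$ by
$$
\rho = \epsilon^{-3} m_\epsilon^*(\pi^*\beta + \alpha) - \alpha_0.
$$
For every $u : M \to \g$ we then have
\begin{equation}
\beta + (\epsilon u)^*\alpha = \epsilon^3 u^*(\alpha_0 + \rho).
\label{formula:rescaled}
\end{equation}

\begin{lem} \label{lem:small}
Give $M \times \g$ the product of $g_\lambda$ and the inner product of $\g$. For every bounded set $U \subset \g$, the form $\rho$ and each of its covariant derivatives are $O(\epsilon)$ on $M \times U$.
\end{lem}

\begin{proof}
We decompose $\pi^*\beta + \alpha$ according to the number of factors from $T^*M$. Under $m_\epsilon^*$, a factor from $\g^*$ is multiplied by $\epsilon$. Under the change from $g$ to $g_\lambda$, the norm of a factor from $T^*M$ is multiplied by $\epsilon^2$.

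The part with no factor from $T^*M$ is $\alpha_0 + O(|\xi|^2)$. As $\epsilon^{-3}m_\epsilon^*\alpha_0 = \alpha_0$, its contribution to $\rho$ is $\epsilon^{-3} \cdot \epsilon^2 \cdot O(\epsilon^2)$. The part with one such factor vanishes at $\xi = 0$, and contributes $\epsilon^{-3} \cdot \epsilon \cdot \epsilon^2 \cdot O(\epsilon)$. The part with two such factors contributes $\epsilon^{-3} \cdot \epsilon^4 \cdot O(1)$.

Differentiation along $\g$ preserves these bounds by Taylor's formula, and differentiation along $M$ gives a further factor $\epsilon^2$.
\end{proof}

\begin{thm} \label{thm:existence}
Suppose that $\g$ contains an $n$-admissible subspace $V$. Then there are regular maps $f : M \to G$, homotopic to $f_0$ and arbitrarily $C^0$-close to it, such that $f^*\G = \HH$.
\end{thm}

\begin{proof}
All norms and adjoints are taken with respect to $g_\lambda$, and all constants are independent of $\epsilon$. Let $w : M \to V$ be given by Proposition \ref{prop:oscillation}. In orthonormal frames, $dw$ takes its values in a fixed compact set of regular maps. Hence
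$$
S = L_{dw}^* (L_{dw} L_{dw}^*)^{-1} : \ \Lambda^2T^*M \longrightarrow M \times \g
$$
is a smooth right inverse of $L_{dw}$, with uniform bounds on each of its derivatives. We look for a solution of the form $u = w + v$, where $v = S\sigma$ for a 2-form $\sigma$.

First, we bring the equation into the form (\ref{formula:system}). Since $w$ takes its values in $V$, we have $w^*\alpha_0 = 0$. Cartan's formula for the homotopy $w + tv$ gives
$$
(w + v)^*\alpha_0 \equiv \int_0^1 L_{dw + t\,dv}(v) \, dt = L_{dw}(v) + Q(v)
$$
modulo exact forms, where the last equality defines $Q$. The form $Q(v)$ is a polynomial in $dw$, $v$ and $dv$, all of whose terms are at least quadratic in $(v, dv)$. Its differential is
$$
dQ(v) = (w + v)^*\eta_0 - w^*\eta_0 - \frac{d}{dt}\Big|_{t=0} (w + tv)^*\eta_0.
$$
This is a polynomial in $dw$ and $dv$, all of whose terms are at least quadratic in $dv$. In particular, it involves no second derivatives of $v$. We put
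$$
R(\sigma) = Q(S\sigma) + (w + S\sigma)^*\rho.
$$
Then $dR(\sigma) = dQ(S\sigma) + (w + S\sigma)^*d\rho$ is of first order in $\sigma$, and
\begin{equation}
(w + S\sigma)^*(\alpha_0 + \rho) \equiv \sigma + R(\sigma)
\label{formula:congruence}
\end{equation}
modulo exact forms.

Second, we solve (\ref{formula:system}). Write $\Phi(\sigma) = (1 + d^*d)R(\sigma)$, and suppose that $\| \sigma \|_{2, \mu}$ and $\| \sigma' \|_{2, \mu}$ are at most $1$. The above description of $Q$ and $dQ$, Lemma \ref{lem:small}, and the product and composition estimates in $C^{1, \mu}$ give
\begin{align*}
\| \Phi(0) \|_{0, \mu} &\le C\epsilon, \\
\| \Phi(\sigma) - \Phi(\sigma') \|_{0, \mu}
&\le C \left( \epsilon + \| \sigma \|_{2, \mu} + \| \sigma' \|_{2, \mu} \right) \| \sigma - \sigma' \|_{2, \mu}.
\end{align*}
By Lemma \ref{lem:Schauder}, there is a constant $C'$ such that, for all small $\epsilon$, the map $\sigma \mapsto -(1 + \Delta)^{-1}\Phi(\sigma)$ is a contraction of the closed ball of radius $C'\epsilon$ in $C^{2, \mu}$. Let $\sigma$ be its fixed point. At $\sigma$, the coefficients of the second derivatives in $\Phi$ are $O(\epsilon)$, so the system is elliptic. By Lemma \ref{lem:elliptic}, $\sigma$ is smooth and $\sigma + R(\sigma)$ is exact.

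Finally, put $f = f_0 \exp(\epsilon u)$ with $u = w + S\sigma$. By (\ref{formula:rescaled}), (\ref{formula:congruence}) and Lemma \ref{lem:equation}, we have $f^*\G = \HH$. The map $f$ is homotopic to $f_0$, and lies within distance $O(\epsilon)$ of it. As $f_0^*\theta = O(\epsilon^2)$ and $d(S\sigma) = O(\epsilon)$, we also have $f^*\theta = \epsilon (dw + O(\epsilon))$. Hence $f$ is regular when $\epsilon$ is small.
\end{proof}


\subsection{Embeddings}

A regular map is an immersion. So Theorem \ref{ithm:criterion} follows from Theorem \ref{thm:existence} and the next proposition.

\begin{prop} \label{prop:embedding}
Suppose that $\dim G > \binom{n}{2} + 2n$. Then every regular map $f : M \to G$ is a $C^2$-limit of smooth embeddings $f'$ such that $(f')^*\G = f^*\G$.
\end{prop}

\begin{proof}
We use the fixed metric $g$, and apply Lemma \ref{lem:equation} with $f_0 = f$ and $\beta = 0$. Put $L = L_{f^*\theta}$, and let $S$ be a smooth right inverse of $L$. By (\ref{formula:alpha}), we can write $u^*\alpha = Lu + Q(u)$, where $Q(u)$ is a smooth function of the 1-jet of $u$ vanishing to second order at $u = 0$. The same is true of
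$$
dQ(u) = (f \exp u)^*\eta - f^*\eta - d(Lu),
$$
because $d(Lu)$ is the linearization of $(f \exp u)^*\eta$ at $u = 0$.

Since $f$ is an immersion, there is $\delta > 0$ such that all maps $C^1$-close to $f$ separate any two distinct points at distance less than $\delta$. The kernel of $L$ is a vector bundle $E$ of rank greater than $2n$. By compactness, there is a finite dimensional space $T$ of smooth sections of $E$ such that the evaluation $T \to E_x \oplus E_y$ is surjective whenever $\dist(x, y) \ge \delta$.

For $\tau \in T$, consider (\ref{formula:system}) with $R(\sigma) = Q(\tau + S\sigma)$. Its left hand side is a $C^1$ map $T \times C^{2, \mu} \to C^{0, \mu}$, whose derivative at the origin is $(\tau, \sigma) \mapsto (1 + \Delta)\sigma$. The implicit function theorem gives a $C^1$ family of solutions $\sigma(\tau)$ for small $\tau$, which vanishes at $\tau = 0$ together with its derivative. Put $f_\tau = f \exp(\tau + S\sigma(\tau))$. By Lemmas \ref{lem:elliptic} and \ref{lem:equation}, $f_\tau$ is smooth and $f_\tau^*\G = f^*\G$.

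Consider the $C^1$ map $(\tau, x, y) \mapsto f_\tau(y)^{-1} f_\tau(x)$. If $\dist(x, y) \ge \delta$, then its derivative in $\tau$ has rank greater than $2n$ at $\tau = 0$, by the choice of $T$. By compactness, this remains true for all small $\tau$. Hence the triples with $f_\tau(x) = f_\tau(y)$ and $\dist(x, y) \ge \delta$ are locally contained in $C^1$ submanifolds of dimension $\dim T - 1$. Their projection to $T$ has measure zero. So $f_\tau$ is an embedding for almost every small $\tau$.
\end{proof}


\section{Obstructions}
\label{sec:obstruction}

There are two reasons why a gerbe may fail to be induced from $\G$. The first is local, and the second is topological.

\subsection{Proof of Theorem \ref{ithm:lower}}

Choose coordinates $x_1, \ldots, x_n$ centered at a point of $M$, and an integer $s \ge 0$. Consider the 2-forms
$$
B = \sum_{i < j < n} x_n P_{ij}(x) \, dx_i \wedge dx_j,
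$$
where the $P_{ij}$ are polynomials of degree at most $s$. The coefficients of $dB$ have degree at most $s$, and they include the polynomials $\partial(x_n P_{ij})/\partial x_n$, which determine $B$. Hence the vector space of $s$-jets of closed 3-forms at the point has dimension at least $\binom{n-1}{2}\binom{n+s}{n}$. By the Poincar\'e lemma and a cut-off, every such jet is the jet of an exact form on $M$.

The $s$-jet of $f^*\eta$ depends smoothly on the $(s+1)$-jet of $f$, which ranges over a manifold of dimension $\binom{n+s+1}{n}\dim G$. The ratio $\binom{n+s+1}{n}/\binom{n+s}{n}$ tends to $1$ as $s \to \infty$. If $\dim G < \binom{n-1}{2}$ and $s$ is large, then the jets of the forms $f^*\eta$ have measure zero among the $s$-jets of closed 3-forms.

Thus some exact form $dB'$ on $M$ is not equal to any $f^*\eta$. The gerbe $I(B')$ has the Dixmier-Douady class induced by a constant map, but is not of the form $f^*\G$. \qed


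\subsection{Proof of Theorem \ref{ithm:E8} (b)}

We use Borel's theorem \cite{Bo}: the group $H^*(G, \Z)$ has no $p$-torsion for primes $p \ge 7$, and has no 5-torsion unless $G = E_8$. Let $p$ be an odd prime. We write $b$ for the Bockstein operation and $P^1$ for the first Steenrod power in mod $p$ cohomology. If $H^*(G, \Z)$ has no $p$-torsion, then $b = 0$ on $H^*(G, \F_p)$. In this case $bP^1x = 0$ for every class $x$ of the form $f^*x_G$.

Let $M$ be the product of lens spaces $S^{2p+1}/\Z_p \times S^3/\Z_p$, which has dimension $2p + 4$. Let $a_1, a_2 \in H^1(M, \F_p)$ be the generators coming from the two factors, and put $y_i = ba_i$. The integral Bockstein $x \in H^3(M, \Z)$ of $a_1a_2$ reduces to $y_1a_2 - a_1y_2$ modulo $p$. Hence
$$
bP^1x = b(y_1^p a_2 - a_1 y_2^p) = y_1^p y_2 \neq 0.
$$
So a gerbe with Dixmier-Douady class $x$ is not induced from $\G$. The choices $p = 7$ and $p = 5$ give the dimensions $18$ and $14$. Products with tori give all higher dimensions. \qed


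\section{Examples}
\label{sec:example}

Our admissible subspaces come from involutions of $\g$. Let $\g = \kk \oplus \pp$ be the decomposition into the $(+1)$- and $(-1)$-eigenspaces of an involution. Then $[\pp, \pp] \subset \kk$ is orthogonal to $\pp$, so $\eta_0$ vanishes on $\pp$. It remains to verify (\ref{formula:test}) for $V = \pp$.

\subsection{The classical groups}

Let $\K$ be $\R$, $\C$ or $\mathbb{H}$, and put $d = \dim_\R \K$. Accordingly, let $G$ be $Spin(N)$, $SU(N)$ or $Sp(N)$. The space of skew-Hermitian $k \times k$ matrices over $\K$ has real dimension
$$
a(k) = \frac{dk(k+1)}{2} - k.
$$
The polynomial $a$ satisfies $a(k + l) = a(k) + a(l) + dkl$. Let $k_0$ be the positive root of $a(k_0) = \binom{n+1}{2}$. Explicitly, $k_0$ is $n + 1$, $\sqrt{n(n+1)/2}$ or $n/2$ in the three cases. With $k = N - 3$, the hypothesis of Theorem \ref{ithm:classical} is that $k \ge k_0$.

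\begin{prop} \label{prop:classical}
If $k \ge k_0$, then the following subspace of $\g$ is $n$-admissible:
$$
\pp = \left\{
\begin{pmatrix} 0 & X \\ -X^* & 0 \end{pmatrix}
\ \middle| \ X \ \text{is a $k \times 3$ matrix over $\K$} \right\}.
$$
\end{prop}

\begin{proof}
Put $s = 3r$. By placing matrices side by side, we identify $\pp^{2r}$ with the space of pairs $(A, B)$ of $k \times s$ matrices. The upper left block of the equation defining $Z_r$ says that $AB^*$ is Hermitian. We estimate the codimension of this condition.

The matrices $A$ of rank $l$ have codimension $d(k - l)(s - l)$. The condition is invariant under $(A, B) \mapsto (PAQ, PB(Q^*)^{-1})$ for invertible $P$ and $Q$. So we may assume that $A$ has the identity matrix of size $l$ in its upper left corner, and is zero elsewhere. The condition then says that the upper left $l \times l$ block of $B$ is Hermitian, and that the block below it vanishes. These are $a(l) + dl(k - l)$ independent linear equations. The total codimension is therefore
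$$
ds(k - l) + a(l).
$$
Since $a(l) - a(l-1) = dl - 1$, this decreases with $l$ for $l \le s$. Its least value is attained at $l = \min(k, s)$.

If $s \ge k_0$, then we obtain $c_r \ge a(\min(k, s)) \ge a(k_0) = \binom{n+1}{2}$, and (\ref{formula:test}) holds. If $s < k_0$, then
$$
c_r \ge ds(k_0 - s) + a(s) = \binom{n+1}{2} - a(k_0 - 3r).
$$
So we have to show that $a(k_0 - 3r) \le \binom{n-2r}{2}$ when $3r < k_0$. For $\K = \R$ the left hand side is $\binom{n+1-3r}{2}$, and for $\K = \mathbb{H}$ it is $\binom{n+1-6r}{2}$. The inequality is clear in both cases. For $\K = \C$ we have $k_0 < (n + 1/2)/\sqrt{2}$ and $3\sqrt{2}\, r > 2r + 3/2$. Hence
$$
0 < k_0 - 3r < \frac{n - 2r - 1}{\sqrt{2}},
$$
and the inequality follows by squaring.
\end{proof}

\begin{proof}[The proof of Theorem \ref{ithm:classical}]
We have $\dim G \ge a(k) + 3dk$, where $a(k) \ge \binom{n}{2} + n$ and $3dk > n$. Hence Proposition \ref{prop:classical} allows us to apply both parts of Theorem \ref{ithm:criterion}.
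\end{proof}

\begin{cor}
Let $N \ge \sqrt{n(n+1)/2} + 3$. A gerbe $\HH$ over $M$ is induced by an embedding into $SU(N)$ if and only if $\DD(\HH)$ is the pull-back of the generator of $H^3(SU(\infty), \Z)$ under a continuous map. Every gerbe over $M$ has a positive multiple with this property.
\end{cor}

\begin{proof}
The inclusion $SU(N) \to SU(\infty)$ is $2N$-connected, and $n \le 2N$. So the first assertion follows from Theorem \ref{ithm:classical}.

Since the generator is primitive, pull-back defines a homomorphism from $[M, SU(\infty)]$ to $H^3(M, \Z)$. Up to a non-zero factor, this is the degree three part of the Chern character on $K^1(M) = [M, SU(\infty)] \oplus H^1(M, \Z)$. The Chern character is an isomorphism over $\Q$, and its degree three part vanishes on the second summand. Hence the homomorphism has finite cokernel.
\end{proof}


\subsection{The group $E_8$}

We begin with an estimate valid for any involution. Let $K \subset G$ be the compact connected subgroup with Lie algebra $\kk$. We write $\nu$ for the least rank of $\mathrm{ad}\, X : \pp \to \pp$, as $X$ ranges over the non-zero elements of $\kk$.

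\begin{lem} \label{lem:symmetric}
For $V = \pp$ we have
$$
c_r \ge \min(\dim \kk, \ r\nu), \qquad
c_1 \ge 2\dim \pp - \dim \kk - 2\, \mathrm{rank}\, G.
$$
\end{lem}

\begin{proof}
For $A \in \pp^r$, the map $\pp^r \to \kk$ given by $B \mapsto \sum_j [A_j, B_j]$ is adjoint to $X \mapsto ([X, A_j])_j$. Hence its rank is $\dim K - \dim H$, where $H$ is the stabilizer of $A$ in $K$. The $K$-module $\pp^r$ is a finite union of orbit type submanifolds. Over each of them, $Z_r$ is a vector bundle of rank $r\dim \pp - \dim K + \dim H$.

If $H$ is finite, then this part of $Z_r$ has codimension at least $\dim K$. If $\dim H > 0$, then the subspace of $\pp^r$ fixed by $H$ has dimension at most $r(\dim \pp - \nu)$. So the orbit type submanifold has dimension at most
$$
\dim K - \dim H + r(\dim \pp - \nu),
$$
and the part of $Z_r$ over it has codimension at least $r\nu$. This proves the first inequality.

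A commuting pair in $\pp$ lies in a maximal abelian subspace of $\pp$. These subspaces are conjugate under $K$ \cite[Chapter V]{He}, and their dimension is at most the rank of $G$. Hence $\dim Z_1 \le \dim K + 2\, \mathrm{rank}\, G$.
\end{proof}

Now let $G = E_8$. We identify a Cartan subalgebra with a Euclidean space in which the $240$ roots have squared length $2$. Fix a root $\gamma_0$. There is an inner involution which is the identity on the Cartan subalgebra, and acts on the root space of $\gamma$ by $(-1)^{(\gamma, \gamma_0)}$. For this involution, $\kk$ is of type $E_7 \times A_1$, and
$$
\dim \kk = 136 = \binom{17}{2}, \qquad \dim \pp = 112.
$$

\begin{prop} \label{prop:E8}
The subspace $\pp$ is $n$-admissible for $n \le 16$.
\end{prop}

\begin{proof}
We first show that $\nu \ge 37$. Any $X \in \kk$ is conjugate under $K$ to an element of the Cartan subalgebra. For such an element, the rank of $\mathrm{ad}\, X$ on $\pp$ is the number of roots $\gamma$ of $\pp$ with $(\gamma, X) \neq 0$.

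For each of the root systems $E_8$, $E_7$ and $A_1$, the invariant polynomials of degree $2$ and $4$ of the Weyl group are multiples of $|X|^2$ and $|X|^4$. If the system has rank $\ell$ and $m$ roots, then averaging over the unit sphere gives
$$
\sum_\gamma (\gamma, X)^2 = \frac{2m}{\ell} |X|^2, \qquad
\sum_\gamma (\gamma, X)^4 = \frac{12m}{\ell(\ell + 2)} |X|^4.
$$
The two coefficients are $(60, 36)$ for $E_8$, $(36, 24)$ for $E_7$, and $(4, 8)$ for $A_1$. Let $t_1$ and $t_2$ be the squared lengths of the components of $X$ orthogonal and parallel to $\gamma_0$, respectively. By subtraction, the sums over the roots of $\pp$ are
$$
S_2 = 24t_1 + 56t_2, \qquad S_4 = 12t_1^2 + 72t_1t_2 + 28t_2^2.
$$
If $X \neq 0$, then the number of non-zero terms is at least $S_2^2/S_4$ by the Cauchy-Schwarz inequality. As
$$
S_2^2 - 37S_4 = 132t_1^2 + 24t_1t_2 + 2100t_2^2 \ge 0,
$$
we obtain $\nu \ge 37$.

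Lemma \ref{lem:symmetric} now gives $c_1 \ge 72$, $c_2 \ge 74$, $c_3 \ge 111$, and $c_r \ge 136$ for $r \ge 4$. The right hand side of (\ref{formula:test}) is equal to $n + r(2n - 2r - 1)$, which increases with $n$. For $n = 16$, its values at $r = 1, 2, 3$ are $45$, $70$ and $91$, and it never exceeds $136$. So Lemma \ref{lem:test} applies.
\end{proof}

It remains to realize the Dixmier-Douady class by a continuous map. We use three classical computations.

\begin{list}{}{\parsep=0pt\topsep=4pt}
\item[(i)]
We have $\pi_i(E_8) = 0$ for $4 \le i \le 14$, and $\pi_{15}(E_8) = \Z$ \cite{B-S}.

\item[(ii)]
The ring $H^*(K(\Z, 3), \F_2)$ is a polynomial ring on the classes $\iota$, $\Sq^2\iota$, $\Sq^4\Sq^2\iota, \ldots$ of degrees $3, 5, 9, 17, \ldots$ \cite{Se}.

\item[(iii)]
With $x_5 = \Sq^2x_3$, the ring $H^*(E_8, \F_2)$ is \cite{A-S}
$$
\F_2[x_3, x_5, x_9, x_{15}]/(x_3^{16}, x_5^8, x_9^4, x_{15}^4)
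\otimes \Lambda(x_{17}, x_{23}, x_{27}, x_{29}).
$$
\end{list}

\begin{lem} \label{lem:topology}
If $n \le 16$, then every $x \in H^3(M, \Z)$ is equal to $f_0^*x_{E_8}$ for a smooth map $f_0 : M \to E_8$.
\end{lem}

\begin{proof}
We may assume that $M$ is connected. Regard $x$ and $x_{E_8}$ as maps to $K(\Z, 3)$. By (i), the only obstruction to lifting $x$ to $E_8$ is the pull-back $x^*\kappa \in H^{16}(M, \Z)$ of a class $\kappa \in H^{16}(K(\Z, 3), \Z)$. The pull-back of $\kappa$ to $E_8$ is zero. Since $K(\Z, 3)$ is a rational 3-sphere, $\kappa$ is torsion. Hence $x^*\kappa = 0$ if $n < 16$ or $M$ is orientable.

If $M$ is non-orientable and $n = 16$, then $H^{16}(M, \Z) \cong \Z/2$ injects into $H^{16}(M, \F_2)$. By (ii), the group $H^{16}(K(\Z, 3), \F_2)$ is spanned by $\iota^2(\Sq^2\iota)^2$. The pull-back of this class to $E_8$ is $x_3^2x_5^2$, which is non-zero by (iii). So $\kappa$ vanishes modulo $2$, and again $x^*\kappa = 0$. Smoothing a lift gives $f_0$.
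\end{proof}

\begin{proof}[The proof of Theorem \ref{ithm:E8} (a)]
Let $\HH$ be a gerbe over $M$. By Lemma \ref{lem:topology}, there is a smooth map $f_0$ with $\DD(\HH) = f_0^*x_{E_8}$. By Proposition \ref{prop:E8}, the Lie algebra of $E_8$ contains an $n$-admissible subspace. Since $248 > \binom{16}{2} + 32$, Theorem \ref{ithm:criterion} provides an embedding $f : M \to E_8$ such that $f^*\G = \HH$.
\end{proof}

Every closed 3-form with integral periods is a curvature by Proposition \ref{prop:classification}. This gives the statement on 3-forms made after Theorem \ref{ithm:E8}.


\end{document}
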